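\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\lopt}{l_{\mathrm{opt}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the limit law for\\ optimal multi-pivot QuickSort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal $K$-pivot QuickSort adapts the order in which an element is compared
with the $K$ pivots to the sizes of the sublists built so far. For its number
of key comparisons on a random permutation, Holmgren, Ischebeck, Krenn, Lesny
and Neininger found the asymptotics of the mean and the variance and proved a
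limit law with convergence of all exponential moments.

We give a short, self-contained proof of these results for every $K$. It also
yields polynomial rates of convergence for every $K$; rates were previously
known for $K\le4$.

The proof starts from two conditional expectations for the partitioning stage.
It does not track which classification tree the algorithm uses, and it needs
neither results on $m$-ary search trees nor a general contraction theorem.
\end{abstract}

\section{Introduction}

Hoare's QuickSort \cite{Hoare} splits a list at a pivot element and sorts the
two parts recursively. On a uniformly random permutation, its normalized number
of key comparisons has a limit law, as shown by R\'egnier \cite{Regnier} and
R\"osler \cite{Roesler}. With several pivots, the cost of splitting also depends
on the order in which the pivots are consulted. An adaptive choice of this order
that minimizes the expected cost is due to Aum\"uller, Dietzfelbinger and Klaue
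\cite{AD,ADK}; see also \cite{ADHKP}. The limit law for the resulting algorithm
was obtained by Neininger and Straub \cite{NS} for two pivots, and by Holmgren,
Ischebeck, Krenn, Lesny and Neininger \cite{HIKLN} for any number of pivots. The
present paper gives a simpler proof of the latter theorem, including the
expansion of the mean on which it rests.

\subsection{Multi-pivot QuickSort}

Fix $K\in\N$. On a list of $n>K$ elements, the algorithm
\begin{enumerate}
\item takes $K$ elements as pivots and sorts them,
\item assigns the other elements, one at a time, to the sublists
  $S_0,\dots,S_K$ delimited by the pivots, and
\item sorts each sublist recursively.
\end{enumerate}
The pivots, and lists with $n\le K$, are sorted by any method that uses a
bounded number of comparisons. In the second step, the \emph{optimal} algorithm
locates each element by the search among the pivots that is cheapest on average,
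given the current sizes of the sublists. We write $X_n$ for its total number of
key comparisons on $n$ distinct elements in uniformly random order.

\subsection{Highlights of the proof}

In \cite{HIKLN}, the mean is found by comparing the algorithm with an oracle
strategy and then applying results of Mahmoud \cite{Mahmoud86} and of Chern and
Hwang \cite{CH}. The sharper error term for $K\le4$ relies on expansions of
Heuberger and Krenn. For the limit law, random walks are used to show that the
algorithm eventually keeps to one classification tree. A general contraction
theorem and an extension of R\"osler's result on exponential moments then apply.
We replace these steps by the following three.

\begin{itemize}
\item The conditional expected cost of classifying the next element is a
  Lipschitz function of the relative sublist sizes. Hence the partitioning cost
  is a martingale plus a sum of values of this function, and its mean increments
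  are Riemann sums. It is irrelevant which tree is optimal at a given moment
  (Lemma~\ref{lem:partition}).
\item The recurrence for $\E[X_n]$ factors into $K$ first-order difference
  equations. One of them telescopes, and the others preserve the size of the
  error term (Section~\ref{sec:mean}).
\item The relative sublist sizes are the conditional expectations of the
  spacings between the pivots. By Jensen's inequality, the convex bounds needed
  for the limit therefore hold for every finite $n$ with the same constants.
  Convergence and exponential moments then each follow from one induction on
  $n$ (Lemmas~\ref{lem:L2} and~\ref{lem:exp}).
\end{itemize}

Several ingredients are adapted from earlier work. The factorization is a
discrete form of the operator method for Cauchy--Euler equations; see
\cite{CH,CHT}. For $K=1$, normalization by $n+1$ goes back to R\'egnier
\cite{Regnier}. The series for the limit and the form of the exponential bound
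are R\"osler's \cite{Roesler}. Closest to our convergence proof is that of
Bindjeme and Fill \cite{BF}, who subtract the two recurrences pathwise for $K=1$
and compute the $L_2$ distance exactly from the conditional law of the pivot.

Section~\ref{sec:results} states the theorems, Section~\ref{sec:setup} describes
the strategy and the probability space, and Section~\ref{sec:proofs} contains
the proofs.

\section{Detailed results}\label{sec:results}

Let the keys $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let
$U_1,\dots,U_K$ be the pivots. They cut $[0,1]$ into intervals whose lengths,
from left to right, are the \emph{spacings} $D=(D_0,\dots,D_K)$. The vector $D$
is uniform on the simplex $\Sigma:=\{x\in[0,1]^{K+1}:\sum_i x_i=1\}$. For
$x\in\Sigma$, let $\lopt(x)$ be the least expected cost of classifying an
element that belongs to $S_i$ with probability $x_i$; see \eqref{eq:lopt}. With
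$H_n:=\sum_{j=1}^n1/j$, set
\[
  \gamma_K:=\E[\lopt(D)],\qquad
  \alpha_K:=\frac{\gamma_K}{H_{K+1}-1},\qquad
  b:=\lopt(D)+\alpha_K\sum_{i=0}^K D_i\ln D_i .
\]
Our error terms involve the largest real part $s_K$ of a zero of the polynomial
\[
  q(z):=\frac{(z+1)(z+2)\cdots(z+K)-(K+1)!}{z-1},
\]
where $s_1:=-\infty$. We begin with the mean, cf.\ \cite[Theorem~1]{HIKLN}.

\begin{thm}\label{thm:mean}
Let $K\in\N$. Then $s_K<1$, and $s_K<0$ if $K\le4$. There is a constant
$\beta_K\in\R$ such that, for every $s\in[0,1)$ with $s>s_K$,
\[
  \E[X_n]=\alpha_K\,n\ln n+\beta_K\,n+\Oh(n^s\ln n)\qquad(n\to\infty).
\]
In particular, the error term is $o(n)$ for all $K$ and $\Oh(\ln n)$ for
$K\le4$.
\end{thm}

The next statement is the variance formula of \cite[Theorem~3]{HIKLN}.

\begin{thm}\label{thm:var}
Let $K\in\N$. Then $\Var(X_n)\sim\sigma_K^2n^2$ as $n\to\infty$, where
$\sigma_K^2=\frac{K+2}{K}\,\E[b^2]>0$.
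\end{thm}

The main result is the limit law \cite[Theorem~4]{HIKLN}.

\begin{thm}\label{thm:limit}
Let $K\in\N$. Exactly one centered, integrable distribution solves
\begin{equation}\label{eq:fix}
  Z_K\overset{d}{=}\sum_{i=0}^K D_iZ_K^{(i)}+b,
\end{equation}
where the $Z_K^{(i)}$ are copies of $Z_K$, independent of each other and of $D$.
This distribution is square integrable. As $n\to\infty$, the variables
$Y_n:=(X_n-\E[X_n])/n$ converge to $Z_K$ in distribution and with all moments,
and
\[
  \E[\exp(\lambda Y_n)]\longrightarrow\E[\exp(\lambda Z_K)]<\infty
  \qquad\text{for all }\lambda\in\R .
\]
\end{thm}

In \cite{HIKLN}, uniqueness is proved among square integrable distributions. The
integrable case is conjectured there in Remark~5; for $K=1$ it is known from
\cite{FJfix}.

Finally, the same proof gives rates. Let $\ell_p(X,Y)$ be the infimum of
$\|X-Y\|_p$ over all couplings, and let
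$\varrho(X,Y):=\sup_x|\Prob(X\le x)-\Prob(Y\le x)|$.

\begin{thm}\label{thm:rate}
Let $K\ge2$, $p\ge1$ and $0<\kappa<\min\{1/2,\,1-s_K\}$. Then
\[
  \ell_p(Y_n,Z_K)=\Oh(n^{-\kappa}),\qquad \varrho(Y_n,Z_K)=\Oh(n^{-\kappa}).
\]
\end{thm}

For $K\in\{2,3,4\}$ this is the bound $\Oh(n^{-1/2+\varepsilon})$ of
\cite[Theorem~7]{HIKLN}; the case $K=1$ is treated in \cite{FJrate}. It is known
that $s_K\le1/2$ exactly for $K\le25$; see \cite[Remark~2]{CLP} with $m=K+1$. So
the same bound holds for all $K\le25$. For larger $K$, where it is also
conjectured in \cite{HIKLN}, our exponent is smaller. We do not revisit the
other topics of \cite{HIKLN}, namely explicit values of the constants, the limit
of $\alpha_K$, and the smoothness of the density of $Z_K$.

\section{Partition strategies and probabilistic set-up}\label{sec:setup}

A \emph{classification tree} is a binary search tree on the $K$ pivots. Its
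external nodes correspond to $S_0,\dots,S_K$. Let $\mathcal T$ be the finite set
of these trees, and let $h_t(i)\in\{1,\dots,K\}$ be the number of comparisons
that $t\in\mathcal T$ spends on an element of $S_i$. Put
\begin{equation}\label{eq:lopt}
  l_t(x):=\sum_{i=0}^K h_t(i)\,x_i,\qquad
  \lopt(x):=\min_{t\in\mathcal T}l_t(x).
\end{equation}
As a minimum of finitely many linear functions, $\lopt$ is Lipschitz. On
$\Sigma$ it takes values in $[1,K]$.

For $n\ge K$, let $I_i^{(n)}$ count the keys among $U_{K+1},\dots,U_n$ that
belong to $S_i$, and let
\[
  A_i^{(n)}:=\frac{I_i^{(n)}+1}{n+1},\qquad
  A^{(n)}:=\bigl(A_0^{(n)},\dots,A_K^{(n)}\bigr)\in\Sigma .
\]
The optimal strategy classifies $U_{n+1}$ with a tree $t$ that minimizes
$l_t(A^{(n)})$, ties being broken by a fixed rule. Let $P_n$ be the cost of
sorting the pivots and classifying $U_{K+1},\dots,U_n$. Then $P_K$ is bounded
and $1\le P_{n+1}-P_n\le K$. When $n$ is clear, we write $I_i$ and $A_i$.

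We realize all $X_n$ on one probability space. To each finite word $v$ over
$\{0,\dots,K\}$ attach an independent copy $U^v$ of the sequence
$U=(U_k)_{k\ge1}$, the empty word carrying $U$ itself. (If the method for short
lists is randomized, its random choices are included in $U$.) For a function $F$
of the family $(U^v)_v$, let $F^{(i)}$ be the same function of $(U^{iv})_v$.
These $K+1$ subfamilies are copies of the whole family, independent of each
other and of $U$. For $n\le K$ let $X_n$ be the cost of sorting $U_1,\dots,U_n$,
and define
\begin{equation}\label{eq:X}
  X_n:=P_n+\sum_{i=0}^K X^{(i)}_{I_i}\qquad(n>K).
\end{equation}
This is the usual distributional recurrence for the number of comparisons, by
which $X_n$ is defined in \cite[Section~3]{HIKLN}, now holding pathwise.

\section{Proofs}\label{sec:proofs}

We estimate the partitioning cost in Section~\ref{sec:part} and deduce
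Theorem~\ref{thm:mean} in Section~\ref{sec:mean}. Theorems~\ref{thm:var}
and~\ref{thm:limit} are proved in Section~\ref{sec:limit}.
Section~\ref{sec:rate} is needed only for Theorem~\ref{thm:rate}.

We use two textbook inequalities. By Hoeffding's lemma \cite{Hoeffding}, a
centered variable $\xi$ with $|\xi|\le B$ satisfies
$\E[e^{\lambda\xi}]\le e^{\lambda^2B^2/2}$. By Azuma's inequality \cite{Azuma},
a sum of $n$ martingale differences bounded by $B$ has $L_p$ norm at most
$C_pB\sqrt n$. Constants may depend on $K$ and on fixed exponents, but never
on~$n$.

\subsection{The partitioning cost}\label{sec:part}

Let $\F_n$ be the $\sigma$-field generated by the relative order of
$U_1,\dots,U_n$.

\begin{lem}\label{lem:partition}
For $n\ge K$ we have
\begin{equation}\label{eq:cond}
  \E[D\mid\F_n]=A^{(n)},\qquad \E[P_{n+1}-P_n\mid\F_n]=\lopt(A^{(n)}).
\end{equation}
Moreover, for every $p\ge1$, as $n\to\infty$,
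\begin{gather}
  \|A_i^{(n)}-D_i\|_p=\Oh(n^{-1/2}),\qquad
  \Bigl\|\frac{P_n}{n+1}-\lopt(D)\Bigr\|_p=\Oh(n^{-1/2}),\label{eq:Lp}\\
  \E[P_n]=\gamma_K(n+1)+\Oh(\ln n).\label{eq:EP}
\end{gather}
\end{lem}

\begin{proof}
Given $U_1,\dots,U_n$, the key $U_{n+1}$ belongs to $S_i$ with probability
$D_i$. Given only $\F_n$, its $n+1$ possible ranks are equally likely, and
$I_i+1$ of them lead to $S_i$. So the probability is then $A_i$, as is known
from \cite{ADK}. The tower property gives the first identity in \eqref{eq:cond}.
The tree $t$ used for $U_{n+1}$ is $\F_n$-measurable, so the conditional
expected cost is $l_t(A^{(n)})=\lopt(A^{(n)})$. This is the second identity.

Given $D$, the variable $I_i$ is binomial with parameters $n-K$ and $D_i$, which
gives the first bound in \eqref{eq:Lp}. Next, write
\[
  P_n-P_K-(n-K)\lopt(D)
  =\sum_{k=K}^{n-1}\bigl(P_{k+1}-P_k-\lopt(A^{(k)})\bigr)
  +\sum_{k=K}^{n-1}\bigl(\lopt(A^{(k)})-\lopt(D)\bigr).
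\]
The first sum consists of bounded martingale differences. The $k$th term of the
second has $L_p$ norm $\Oh(k^{-1/2})$, because $\lopt$ is Lipschitz. Both sums
are therefore $\Oh(\sqrt n)$ in $L_p$, which proves \eqref{eq:Lp}.

For \eqref{eq:EP}, note that $A^{(n)}$ is the vector of spacings of the points
$r/(n+1)$, where $r$ runs through the ranks of the pivots. These ranks form a
uniform $K$-subset of $\{1,\dots,n\}$. So do
$\lceil nU_1\rceil,\dots,\lceil nU_K\rceil$, conditionally on the event $G$ that
they are distinct. We have $\Prob(G^c)\le K^2/n$, and $\lceil nU_j\rceil/(n+1)$
is within $1/(n+1)$ of $U_j$. As $\lopt$ is Lipschitz and bounded on $\Sigma$,
\[
  \E[P_{n+1}-P_n]=\E[\lopt(A^{(n)})]
  =\E[\lopt(D)\mid G]+\Oh(1/n)=\gamma_K+\Oh(1/n).
\]
Summation gives \eqref{eq:EP}.
\end{proof}

\subsection{Asymptotic expansion of the mean}\label{sec:mean}

For a sequence $u$ put $(\Delta u)_n:=u_{n+1}-u_n$ and
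$(\theta u)_n:=(n+1)(\Delta u)_n$.

\begin{lem}\label{lem:invert}
Let $r_n:=n^s\ln n$ and let $z\in\mathbb C$ satisfy $\re z<s$. If
$((\theta-z)u)_n=\Oh(r_n)$, then $u_n=\Oh(r_n)$.
\end{lem}

\begin{proof}
The assumption says that $u_{n+1}=(1+\frac z{n+1})u_n+\Oh(r_n/n)$. Also,
\[
  \Bigl|1+\frac z{n+1}\Bigr|\frac{r_n}{r_{n+1}}=1-\frac{s-\re z+o(1)}{n}.
\]
So there are $\delta,C>0$ such that $x_n:=|u_n|/r_n$ satisfies
$x_{n+1}\le(1-\delta/n)x_n+C/n\le\max\{x_n,C/\delta\}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
If $\re z\ge1$ and $z\ne1$, then $|z+j|>1+j$ for $j=1,\dots,K$, so $q(z)\ne0$.
Differentiating the numerator of $q$ gives $q(1)=(K+1)!\,(H_{K+1}-1)\neq0$.
Hence $s_K<1$. For $K=2,3,4$ the polynomial $q$ equals
\[
  z+4,\qquad z^2+7z+18,\qquad (z+6)(z^2+5z+16),
\]
respectively, so $s_K<0$ in these cases.

Put $\mu_n:=\E[X_n]$ and $y_n:=\mu_n-\E[P_n]$. The $I_i$ are identically
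distributed, and $I_0=j$ means that the smallest pivot has rank $j+1$. This has
probability $\binom{n-1-j}{K-1}/\binom nK$. With
$n^{\underline k}:=n(n-1)\cdots(n-k+1)$, taking expectations in \eqref{eq:X}
gives
\[
  n^{\underline K}\,y_n=(K+1)!\sum_{j=0}^{n-1}\binom{n-1-j}{K-1}\mu_j
  \qquad(n>K).
\]
Apply $\Delta^K$. By Pascal's rule, the right-hand side becomes $(K+1)!\,\mu_n$.
By the identity
$\Delta(n^{\underline k}u_n)=n^{\underline{k-1}}((\theta+k)u)_n$, the left-hand
side becomes $((\theta+1)\cdots(\theta+K)y)_n$. Subtracting $(K+1)!\,y_n$, we
obtain
\[
  \bigl(q(\theta)(\theta-1)y\bigr)_n=(K+1)!\;\E[P_n].
\]
Let $w_n:=((\theta-1)y)_n-\alpha_K(n+1)$. The sequence $n+1$ is fixed by
$\theta$, and $\alpha_Kq(1)=(K+1)!\,\gamma_K$. Thus \eqref{eq:EP} gives
$(q(\theta)w)_n=\Oh(\ln n)$. Lemma~\ref{lem:invert}, applied once for each
linear factor of $q$, shows that $w_n=\Oh(n^s\ln n)$. Consequently,
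\[
  \frac{y_{n+1}}{n+2}-\frac{y_n}{n+1}
  =\frac{((\theta-1)y)_n}{(n+1)(n+2)}
  =\frac{\alpha_K}{n+2}+\Oh(n^{s-2}\ln n).
\]
The errors are summable, with tails of order $n^{s-1}\ln n$. Summing,
multiplying by $n+1$ and adding \eqref{eq:EP}, we find a constant $\beta_K$ with
\begin{equation}\label{eq:mu}
  \mu_n=\alpha_K(n+1)\ln(n+1)+\beta_K(n+1)+\Oh(n^s\ln n).
\end{equation}
Replacing $n+1$ by $n$ changes the main terms by $\Oh(\ln n)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:var} and~\ref{thm:limit}}
\label{sec:limit}

Fix $\kappa$ with $0<\kappa<\min\{1/2,1-s_K\}$ and put
$W_n:=(X_n-\mu_n)/(n+1)$. For $n>K$, equation \eqref{eq:X} reads
\begin{equation}\label{eq:W}
  W_n=\sum_{i=0}^K A_iW^{(i)}_{I_i}+b_n,\qquad
  b_n:=\frac1{n+1}\Bigl(P_n+\sum_{i=0}^K\mu_{I_i}-\mu_n\Bigr),
\end{equation}
and $\E[b_n]=0$. Insert \eqref{eq:mu} with some $s<1-\kappa$ and use
$\sum_iA_i=1$. This gives
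\[
  b_n=\frac{P_n}{n+1}+\alpha_K\sum_{i=0}^K A_i\ln A_i+\Oh(n^{-\kappa}),
\]
with a deterministic bound on the error. In particular, the $b_n$ are uniformly
bounded. Since $x\ln x$ is H\"older continuous of order $2\kappa<1$ on $[0,1]$,
the bounds \eqref{eq:Lp} imply
\begin{equation}\label{eq:toll}
  \|b_n-b\|_p=\Oh(n^{-\kappa})\qquad\text{for all }p\ge1 .
\end{equation}
It follows that $\E[b]=0$.

We now construct the limit. Let $D^v$ and $b^v$ be the copies of $D$ and $b$
computed from $U^v$. Define $L_\emptyset:=1$ and $L_{vi}:=L_vD_i^v$. Since
$\sum_iD_i=1$ and $\sum_i\E[D_i^2]=2/(K+2)$, the words of length $d$ satisfy
\begin{equation}\label{eq:L}
  \sum_{|v|=d}L_v=1,\qquad \sum_{|v|=d}\E[L_v^2]=\Bigl(\frac2{K+2}\Bigr)^d .
\end{equation}

\begin{lem}\label{lem:Z}
The series $Z:=\sum_vL_vb^v$ converges in $L_2$. Its sum is centered, has
variance $\frac{K+2}K\E[b^2]$, and satisfies
\begin{equation}\label{eq:Z}
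  Z=\sum_{i=0}^K D_iZ^{(i)}+b\qquad\text{almost surely}.
\end{equation}
Its distribution is the only centered, integrable solution of \eqref{eq:fix}.
\end{lem}

\begin{proof}
If $u\ne v$ and $|u|\le|v|$, the centered variable $b^v$ is independent of
$(L_u,L_v,b^u)$. So the terms of the series are centered and orthogonal, and
\eqref{eq:L} gives convergence and the variance. Grouping the words by their
first letter gives \eqref{eq:Z}.

Let $\nu$ be a centered, integrable solution. Take variables $\zeta_v$ with
distribution $\nu$, independent of each other and of all $U^v$. Iterating
\eqref{eq:fix} shows that $\sum_{|v|<d}L_vb^v+\sum_{|v|=d}L_v\zeta_v$ has
distribution $\nu$ for every $d$. By truncating and centering, write
$\zeta_v=\zeta_v'+\zeta_v''$ with $\zeta_v'$ bounded and centered and
$\E|\zeta_v''|\le\varepsilon$. By \eqref{eq:L}, the second sum has $L_1$ norm at
most $(2/(K+2))^{d/2}\|\zeta_\emptyset'\|_2+\varepsilon$. It therefore tends to
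$0$ in $L_1$, and $\nu$ is the distribution of $Z$.
\end{proof}

\begin{lem}\label{lem:L2}
The variables $V_n:=(n+1)^\kappa(W_n-Z)$, $n\ge0$, are bounded in $L_2$.
\end{lem}

\begin{proof}
For $n>K$, subtracting \eqref{eq:Z} from \eqref{eq:W} gives $V_n=Q_n+T_n$, where
\begin{equation}\label{eq:V}
  Q_n:=\sum_{i=0}^K A_i^{1-\kappa}V^{(i)}_{I_i},\qquad
  T_n:=(n+1)^\kappa\Bigl(b_n-b+\sum_{i=0}^K(A_i-D_i)Z^{(i)}\Bigr).
\end{equation}
As $Z^{(i)}$ is independent of $U$, the bounds \eqref{eq:Lp} and \eqref{eq:toll}
give $\|T_n\|_2\le C$ for a constant $C$. For $p\ge2$ we have $p(1-\kappa)>1$,
so \eqref{eq:cond} and Jensen's inequality yield
\begin{equation}\label{eq:eta}
  \sum_{i=0}^K\E\bigl[A_i^{p(1-\kappa)}\bigr]
  \le\sum_{i=0}^K\E\bigl[D_i^{p(1-\kappa)}\bigr]=:\eta_p^{\,p}<1 .
\end{equation}
Given $U$, the summands of $Q_n$ are independent and centered. Hence
$\|Q_n\|_2\le\eta_2M$ with $M:=\max_{j<n}\|V_j\|_2$, and
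\[
  \|V_n\|_2\le\eta_2M+C\le\max\{M,\,C/(1-\eta_2)\}.
\]
The claim follows by induction on $n$.
\end{proof}

\begin{lem}\label{lem:exp}
For every $\Lambda>0$ there is a $c>0$ such that
$\E[e^{\lambda W_n}]\le e^{c\lambda^2}$ for all $n\ge0$ and
$|\lambda|\le\Lambda$.
\end{lem}

\begin{proof}
Let $B$ bound all $|b_n|$ and $|W_0|,\dots,|W_K|$. Since $R:=1-\sum_iD_i^2$ is
almost surely positive, we can choose $c\ge B^2$ with
$\E[e^{-2c\Lambda^2R}]\le e^{-2\Lambda^2B^2}$. For $|\lambda|\le\Lambda$,
concavity of $x\mapsto x^{\lambda^2/\Lambda^2}$ then gives
$\E[e^{-2c\lambda^2R}]\le e^{-2\lambda^2B^2}$. The function
$x\mapsto\exp(2c\lambda^2\sum_ix_i^2)$ is convex, so by \eqref{eq:cond} and
Jensen's inequality,
\[
  \E\bigl[e^{2c\lambda^2\sum_iA_i^2}\bigr]
  \le\E\bigl[e^{2c\lambda^2(1-R)}\bigr]\le e^{2(c-B^2)\lambda^2}.
\]
We now use induction on $n$. For $n\le K$ the claim follows from Hoeffding's
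lemma. For $n>K$, condition on $U$ in \eqref{eq:W} and apply the induction
hypothesis at the points $\lambda A_i\in[-\Lambda,\Lambda]$. With the
Cauchy--Schwarz inequality and Hoeffding's lemma, we get
\[
  \E[e^{\lambda W_n}]
  \le\E\bigl[e^{\lambda b_n+c\lambda^2\sum_iA_i^2}\bigr]
  \le\E[e^{2\lambda b_n}]^{1/2}\,e^{(c-B^2)\lambda^2}
  \le e^{c\lambda^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:var} and~\ref{thm:limit}]
Take $Z_K:=Z$. Lemma~\ref{lem:Z} contains the assertions about \eqref{eq:fix}.
By Lemma~\ref{lem:L2}, $Y_n=(1+1/n)W_n$ converges to $Z$ in $L_2$, and hence in
distribution. By Lemma~\ref{lem:exp}, $\sup_n\E[e^{\lambda Y_n}]<\infty$ for
every real $\lambda$. So each of the sequences $(e^{\lambda Y_n})_n$ and
$(Y_n^k)_n$, $k\in\N$, is bounded in $L_2$ and thus uniformly integrable. Their
expectations therefore converge to $\E[e^{\lambda Z}]$ and $\E[Z^k]$, and these
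limits are finite.

In particular, $\Var(X_n)/n^2\to\E[Z^2]=\sigma_K^2$. On a relatively open subset
of $\Sigma$ where $\lopt$ is linear, $b$ is a strictly convex function of $D$.
Hence $\sigma_K^2>0$.
\end{proof}

\subsection{Rate of convergence}\label{sec:rate}

For the Kolmogorov--Smirnov distance we need to know that $Z$ has a bounded
density. For $K=1$, Fill and Janson \cite{FJdens} derive this from the convexity
of $x\ln x$ by way of characteristic functions. For $K\ge2$, convexity can be
used directly.

\begin{lem}\label{lem:density}
Let $K\ge2$. There is a constant $C$ such that $\Prob(Z\in J)\le C|J|$ for every
interval $J$ of length $|J|$.
\end{lem}

\begin{proof}
Condition on $Z^{(i)}=z_i$, $i=0,\dots,K$. By \eqref{eq:Z}, $Z$ is one of the
values $g_t(D)$, $t\in\mathcal T$, where
\[
  g_t(x):=l_t(x)+\sum_{i=0}^Kz_ix_i+\alpha_K\sum_{i=0}^Kx_i\ln x_i .
\]
So it suffices to bound the $K$-dimensional volume of
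$\{x\in\Sigma:g_t(x)\in J\}$ by a multiple of $|J|$, uniformly in the $z_i$.

Let $x^*$ minimize $g_t$ on $\Sigma$. It lies in the relative interior, since
$x\ln x$ has slope $-\infty$ at $0$. For a unit vector $u$ with $\sum_iu_i=0$,
the ray $x^*+ru$ leaves $\Sigma$ at some $r_u\le2$. On $[0,r_u)$ the function
$\varphi(r):=g_t(x^*+ru)$ satisfies $\varphi'(0)=0$ and
$\varphi''(r)=\alpha_K\sum_iu_i^2/(x_i^*+ru_i)\ge\alpha_K$. Hence
$\varphi'(r)\ge\alpha_Kr$, and
\[
  \int_0^{r_u}\mathbf 1_{\{\varphi(r)\in J\}}\,r^{K-1}\,\mathrm dr
  \le\frac{2^{K-2}}{\alpha_K}
     \int_0^{r_u}\mathbf 1_{\{\varphi(r)\in J\}}\,\varphi'(r)\,\mathrm dr
  \le\frac{2^{K-2}}{\alpha_K}\,|J| .
\]
Integrating over $u$, that is, using polar coordinates around $x^*$, completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
As in \cite{FJrate,HIKLN} we use induction on the order of the moment. We claim
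that $(V_n)$ is bounded in $L_p$ for every even $p$. The case $p=2$ is
Lemma~\ref{lem:L2}, so let $p\ge4$. Since $Z$ has all moments, \eqref{eq:Lp} and
\eqref{eq:toll} show that $T_n$ in \eqref{eq:V} is bounded in $L_p$.

Expand $Q_n^p$ and take expectations given $U$. A product in which some summand
has exponent $1$ contributes zero. In every other mixed product, all exponents
are at most $p-2$, so its contribution is bounded by the induction hypothesis.
By \eqref{eq:eta}, the pure powers contribute at most $\eta_p^{\,p}M^p$ to
$\E[Q_n^p]$, where $M:=\max_{j<n}\|V_j\|_p$. Thus $\|V_n\|_p\le\eta_pM+C$ for a
constant $C$, and the claim follows as in Lemma~\ref{lem:L2}. Since
$Y_n-W_n=W_n/n$, we conclude that
\[
  \ell_p(Y_n,Z)\le\|Y_n-Z\|_p=\Oh(n^{-\kappa})\qquad\text{for all }p\ge1 .
\]

This bound also holds with some $\kappa'>\kappa$ in place of $\kappa$. Markov's
inequality and Lemma~\ref{lem:density} therefore give
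\[
  \varrho(Y_n,Z)
  \le\Prob(|Y_n-Z|>n^{-\kappa})+\sup_{x\in\R}\Prob(|Z-x|\le n^{-\kappa})
  =\Oh(n^{-p(\kappa'-\kappa)})+\Oh(n^{-\kappa}).
\]
It remains to choose $p\ge\kappa/(\kappa'-\kappa)$.
\end{proof}

\end{document}
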